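\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\HH{{\mathbb H}}
\def\SS{{\mathbb S}}
\def\BB{{\mathbb B}}
\def\XX{{\mathbb X}}
\def\eps{\epsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\sC}{\mathsf C}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\bS}{\mathbf S}
\newcommand{\bB}{\mathbf B}
\newcommand{\bx}{\mathbf x}
\newcommand{\rmd}{{\rm d}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\theoremstyle{remark}
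\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp rates in homogenization for sequential systems]{Sharp rates in deterministic homogenization for slowly mixing sequential dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study fast--slow systems in $\R^d$ whose fast variable is generated by a slowly mixing sequential dynamical system.
Under the Functional Correlation Bound with rate $n^{-\gamma}$, for every $\gamma>1$, we approximate the slow motion by a diffusion on path space.
The error is $O(n^{-\frac{\gamma-1}{2(\gamma+1)}+\eps})$ in the bounded Wasserstein metric and $O(n^{-\frac{\gamma-1}{2(\gamma+2)}+\eps})$ in the Prokhorov metric, and both exponents are optimal.
We assume no stationarity, no lower bound on the variance, and no product or commutativity structure of the noise.
The proof rests on a coupling of Koml\'os--Major--Tusn\'ady type that also controls iterated sums.
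The result applies to sequential and random LSV maps and to Young towers with polynomial tails.
\end{abstract}

\maketitle

\section{Introduction}

Let $T:M\to M$ be a chaotic map with an invariant probability measure, and let $y_i=T^iy_0$ be the orbit of a random point.
The \emph{weak invariance principle (WIP)} says that the rescaled partial sums of a regular centered observable along this orbit converge in law to a Brownian motion.
\emph{Deterministic homogenization} is its nonlinear counterpart. It says that the slow variable of
\begin{equation}\label{eq:intro}
x_{i+1}=x_i+n^{-1}a(x_i,y_i)+n^{-1/2}b(x_i,y_i),\qquad x_i\in\R^d,
\end{equation}
observed for $n$ steps, converges in law to a diffusion when $b(x,\cdot)$ is centered.
For $d\ge2$ this does not follow from the WIP, since iterated sums must be controlled as well.
Homogenization is now known for slowly mixing maps under optimal assumptions on the mixing rate \cite{KM16,KM17,CFKMZ22,KKM22,F22}.

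When the environment changes in time, $T^i$ is replaced by a composition $T_i\circ\dots\circ T_1$ of different maps.
The noise in \eqref{eq:intro} is then nonstationary, and its covariance may degenerate in directions that move with time.
Less is known here. Dragi\v cevi\'c and Hafouta \cite{DH23} proved quenched homogenization, without a rate, for uniformly expanding random maps.

Rates of convergence in the WIP have been studied intensively, with homogenization as a principal motivation \cite{AM19,LW24,P24,F25}.
Fleming-V\'azquez and Wang \cite{FW26} recently obtained such rates for sequential systems under the Functional Correlation Bound, a condition that goes back to Lepp\"anen \cite{L17}.
None of these rates is better than $n^{-1/4}$.
For a single intermittent map and a scalar observable, essentially optimal almost sure rates were proved in \cite{CDKM20}.

For \eqref{eq:intro} itself, \cite{AM19,LW24} give rates for a single map when $d=1$, where the problem reduces to the WIP.
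In higher dimensions the closest result is due to Friz and Kifer \cite{FK21}.
They obtain an almost sure error $O(n^{-\delta})$, with an unspecified $\delta>0$, for stationary $\phi$-mixing noise of the product form $b(x,y)=\sigma(x)v(y)$.
They leave general $b$ open \cite[Remark~2.7]{FK21}.

In this paper we determine the optimal exponent in homogenization for sequential systems that satisfy the Functional Correlation Bound with rate $n^{-\gamma}$, in the whole range $\gamma>1$.
Our main result, Theorem~\ref{thm:main}, allows any dimension, general smooth coefficients and arbitrarily degenerate noise.
The error it gives is, up to $n^\eps$, the displacement caused by the longest laminar phase of an intermittent map.
Thus neither nonlinearity nor time dependence slows the convergence.

The proof has three ingredients.
First, we show that the Functional Correlation Bound improves itself on smooth functions of block sums, which gives a cumulant expansion with an error of the critical size.
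Second, we interpolate between the sums over all dyadic intervals and their Gaussian counterparts, and represent the interpolation by a velocity field.
The velocity is placed in the directions of smallest variance, and a Bessel inequality for the cumulants bounds it without any nondegeneracy assumption.
The same field controls the iterated sums.
Third, a deterministic comparison transfers the coupling to \eqref{eq:intro} with no loss in the exponent.

Several ideas are borrowed.
Coupling through dyadic intervals originates in \cite{KMT}, and couplings of this kind were applied to stochastic differential equations in \cite{D14,FL15}.
Cumulant expansions in Stein's method go back to Barbour \cite{B86}.
Bounding transport distances by Hermite polynomials along a Gaussian interpolation follows Bonis \cite{B20}; see also \cite{FK23}.
The deterministic step uses Davie's estimate \cite{D08}, at the critical exponent familiar from Gaussian rough paths \cite{RX13,FR14}.

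Section~\ref{sec:main} contains the statements and Section~\ref{sec:ex} the examples.
Sections~\ref{sec:tail} and~\ref{sec:cum} prove the tail estimates and the cumulant expansion.
The coupling is built in Section~\ref{sec:coupling}, and the main theorem is proved in Section~\ref{sec:proof}.
The Appendix shows that the exponents are sharp.

\emph{Notation:}
We write $\|v\|_{\Lip}=|v|_\infty+\Lip(v)$ and $r_+=\max\{r,0\}$, and $\|\cdot\|_q$ is the $L^q$-norm.
For paths on $[0,1]$, put $\mathsf d(x,x')=\min\{1,\sup_t|x(t)-x'(t)|\}$.
The bounded Wasserstein distance $\cW$ is the infimum of $\E\,\mathsf d$ over all couplings, and $\pi$ is the Prokhorov distance for the supremum norm.

\section{Setting and main results}\label{sec:main}

\subsection{The Functional Correlation Bound}
Let $M$ be a metric space with a probability measure $\mu$, and let $T_i:M\to M$ be measurable.
Choose $y_0$ with law $\mu$ and set $y_i=T_i(y_{i-1})$.
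For $G:M^q\to\R$, let $\Lip(G;j)$ be the Lipschitz constant in the $j$th variable, uniformly in the others.

\begin{de}[{\cite{FW26}}]
The system satisfies the \emph{Functional Correlation Bound} (FCB) with rate $n^{-\gamma}$ if there is a constant $C$ with the following property.
For all $i_1\le\dots\le i_q$, $1\le r<q$ and bounded $G:M^q\to\R$,
\begin{multline*}
\big|\E G(y_{i_1},\dots,y_{i_q})-\E G(y_{i_1},\dots,y_{i_r},y'_{i_{r+1}},\dots,y'_{i_q})\big|\\
\le C(i_{r+1}-i_r)^{-\gamma}\Big(|G|_\infty+\sum_{j=1}^q\Lip(G;j)\Big),
\end{multline*}
where $(y_i')$ is an independent copy of $(y_i)$.
\end{de}

By repeated application, groups of variables separated by gaps can be replaced by independent copies, at the cost of one such error for each gap.
H\"older observables are covered by changing the metric.

\subsection{The main results}
Let $a_i,b_i:\R^d\times M\to\R^d$ be smooth in $x$. Assume that
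\begin{equation}\label{eq:smooth}
\sup_{i,x}\big(\|D_x^ka_i(x,\cdot)\|_{\Lip}+\|D_x^kb_i(x,\cdot)\|_{\Lip}\big)<\infty\quad\text{for all }k\ge0,
\end{equation}
and that $\E b_i(x,y_i)=0$ for all $i$ and $x$.
Fix $\xi\in\R^d$ and define the slow motion $x^{(n)}(t)=x_{[nt]}$, $t\in[0,1]$, by
\[
x_{i+1}=x_i+n^{-1}a_i(x_i,y_i)+n^{-1/2}b_i(x_i,y_i),\qquad x_0=\xi .
\]
Put
\[
\bar a_j(x)=\E a_j(x,y_j),\qquad
\tilde a_j(x)=\bar a_j(x)+\sum_{i<j}\E\big[D_xb_j(x,y_j)\,b_i(x,y_i)\big].
\]

\begin{thm}\label{thm:main}
Assume the FCB with rate $n^{-\gamma}$, $\gamma>1$, and let $\eps>0$.
There is $C>0$ such that the following holds whenever $n\ge2$ and $n^{1/(\gamma+1)}\le\ell\le n^{1/2}$.
There are matrix fields $\sigma_i$ on $\R^d$, $0\le i<n$, which are bounded by $C$ and $C$-Lipschitz in the Hilbert--Schmidt norm, and which satisfy
\begin{equation}\label{eq:match}
\Big|\sum_{i<k}\sigma_i\sigma_i^{\top}(x)-\Cov\Big(\sum_{i<k}b_i(x,y_i)\Big)\Big|\le Cn^\eps\ell^2
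\quad\text{for }k\le n,\ |x-\xi|\le\log n,
\end{equation}
such that the solution $\Xi^{(n)}$ of the It\^o equation
\[
\rmd\Xi=\tilde a_{[nt]}(\Xi)\,\rmd t+\sigma_{[nt]}(\Xi)\,\rmd W,\qquad\Xi(0)=\xi,
\]
can be coupled with $x^{(n)}$ so that
\begin{equation}\label{eq:main}
\E\big(\mathsf d(x^{(n)},\Xi^{(n)})-n^{\eps-1/2}\ell\big)_+\le Cn^{1/2+\eps}\ell^{-\gamma}.
\end{equation}
In particular, the choices $\ell=n^{1/(\gamma+1)}$ and $\ell=n^{3/(2\gamma+4)}$ give, respectively,
\begin{equation}\label{eq:rates}
\cW(x^{(n)},\Xi^{(n)})\le Cn^{-\frac{\gamma-1}{2(\gamma+1)}+\eps},\qquad
\pi(x^{(n)},\Xi^{(n)})\le Cn^{-\frac{\gamma-1}{2(\gamma+2)}+\eps}.
\end{equation}
\end{thm}

The second bound follows from \eqref{eq:main} by Markov's inequality.
In the autonomous case the diffusion can be taken independent of $n$.

\begin{cor}\label{cor:aut}
Suppose in addition that $T_i\equiv T$ preserves $\mu$, and that $a_i\equiv a$ and $b_i\equiv b$.
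Write $b^j=b(x,T^jy)$, and let $\Xi$ be the diffusion started at $\xi$ with drift and diffusion matrix
\begin{equation}\label{eq:limit}
\begin{split}
\tilde a(x)&=\int a(x,y)\,\rmd\mu+\sum_{j\ge1}\int(D_xb^j)\,b^0\,\rmd\mu,\\
A(x)&=\int b^0\otimes b^0\,\rmd\mu+\sum_{j\ge1}\int(b^0\otimes b^j+b^j\otimes b^0)\,\rmd\mu .
\end{split}
\end{equation}
Then \eqref{eq:main} and \eqref{eq:rates} hold with $\Xi$ in place of $\Xi^{(n)}$.
\end{cor}

Behind these results is a strong approximation of iterated sums.
Let $v_i:M\to\R^D$ satisfy $\sup_i\|v_i\|_{\Lip}<\infty$, and suppose that $X_i=v_i(y_i)$ is centered.
Given positive semidefinite matrices $\Sigma_i$, let $B$ be the continuous Gaussian martingale with $\rmd\langle B\rangle_t=\Sigma_{[t]}\,\rmd t$.
For an interval $I=[s,t)$ of integers, set
\begin{gather*}
S_I=\sum_{i\in I}X_i,\qquad \SS_I=\sum_{s\le i<j<t}X_i\otimes X_j,\qquad \cE_I=\sum_{j\in I}\sum_{0\le i<j}\E[X_i\otimes X_j],\\
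B_I=B_t-B_s,\qquad \BB_I=\int_s^t(B_r-B_s)\otimes\rmd B_r .
\end{gather*}

\begin{thm}\label{thm:iter}
Assume the FCB with rate $n^{-\gamma}$, $\gamma>1$, and let $\eps>0$.
There is $C>0$ such that, whenever $n^{1/(\gamma+1)}\le\ell\le n^{1/2}$, there exist matrices $\Sigma_i$, a coupling of $(X_i)$ with $B$, and a random variable $\Delta$ with the following properties.
For all $I=[0,k)$ with $k\le n$,
\begin{gather*}
\Big|\sum_{i\in I}\Sigma_i-\Cov S_I\Big|\le Cn^\eps\ell^2,\\
|S_I-B_I|\le\Delta,\qquad|\SS_I-\cE_I-\BB_I|\le\Delta(\sqrt n+\Delta).
\end{gather*}
Moreover, $\E(\Delta-n^\eps\ell)_+\le Cn^{1+\eps}\ell^{-\gamma}$.
\end{thm}

\begin{rem}
(i) For every $\gamma>1$, neither exponent in \eqref{eq:rates} can be improved; see the Appendix.

(ii) The constants depend only on $\eps$, $\gamma$, the dimension, the constant in the FCB and the bounds on the coefficients. Hence the maps and coefficients may depend on $n$.

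(iii) A sequential system need not have a limit, so $\Xi^{(n)}$ has to depend on $n$.
Its matrices $\sigma_i$ are constructed in the proof and also depend on $\ell$ and $\eps$.
After division by $n$, the error in \eqref{eq:match} is essentially the square of the approximation error $\ell/\sqrt n$.

(iv) We do not remove the factor $n^\eps$, and we do not try to minimize the smoothness required in \eqref{eq:smooth}.
\end{rem}

\section{Examples}\label{sec:ex}

\subsection{Sequential intermittent maps}
For $\alpha\in(0,1)$, the LSV map \cite{LSV99} of $[0,1]$ is $y\mapsto y(1+2^\alpha y^\alpha)$ on $[0,\frac12)$ and $y\mapsto2y-1$ on $[\frac12,1]$.
Let the $T_i$ be LSV maps with parameters at most $\alpha_*<\frac12$.
Let $\mu$ have its density in the invariant cone of \cite{LSV99} for the parameter $\alpha_*$; Lebesgue measure is an example.
By \cite[Theorem~1.1]{L17}, the FCB holds for every $\gamma<1/\alpha_*-1$.
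The errors in \eqref{eq:rates} are therefore
\[
O\big(n^{\alpha_*-\frac12+\eps}\big)\qquad\text{and}\qquad O\big(n^{-\frac{1-2\alpha_*}{2(1+\alpha_*)}+\eps}\big),
\]
with no further condition on the sequence of maps.

\subsection{Random intermittent maps}
Let the parameters, still at most $\alpha_*<\frac12$, be driven by an invertible ergodic system $(\Omega,\vartheta,\P)$.
There are equivariant measures $\mu_\omega$ with densities in the same cone \cite[Section~3.2]{FW26}.
Let $a_\omega,b_\omega$ be measurable in $\omega$ and satisfy \eqref{eq:smooth} uniformly, with $\int b_\omega(x,\cdot)\,\rmd\mu_\omega=0$.
Then Theorem~\ref{thm:main} applies for almost every $\omega$, with $a_i=a_{\vartheta^i\omega}$, $b_i=b_{\vartheta^i\omega}$ and a constant independent of $\omega$.

This also proves quenched homogenization.
Define $\tilde a$ and $A$ by \eqref{eq:limit} for the skew product and the measure $\rmd\mu_\omega\,\rmd\P$.
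Summability of the correlations, Birkhoff's theorem and \eqref{eq:match} show that, for almost every $\omega$,
\[
n^{-1}\sum_{i<nt}\tilde a_i\to t\tilde a,\qquad n^{-1}\sum_{i<nt}\sigma_i\sigma_i^\top\to tA
\]
on a countable dense set of points $(t,x)$, and hence locally uniformly.
The coefficients of $\Xi^{(n)}$ are uniformly bounded and Lipschitz.
So the laws are tight, and every limit solves the martingale problem for $(\tilde a,A)$.
Therefore $x^{(n)}$ converges in law to $\Xi$ for almost every $\omega$.

\subsection{Further examples}
A mixing map modeled by a Young tower with tails $O(n^{-\beta})$ satisfies the FCB with $\gamma=\beta-1$ \cite[Theorem~2.3]{F22}.
For all $\beta>2$, Corollary~\ref{cor:aut} gives $\cW(x^{(n)},\Xi)=O(n^{1/\beta-1/2+\eps})$.
This covers the intermittent baker maps and the Bunimovich flowers described in \cite{F25}.
For the flowers, the two exponents in \eqref{eq:rates} are $\frac16$ and $\frac18$.

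\section{Tail and covariance estimates}\label{sec:tail}

The following conventions hold in Sections~\ref{sec:tail}--\ref{sec:proof}.
We take $n$ to be a large power of two; rounding $n$ up only changes constants.
Put $p=\gamma+1$, fix a small $\eps>0$, and let $\ell$ be an integer with $n^{1/p}\le\ell\le n^{1/2-2\eps}$. Set
\[
\lambda=n^\eps,\qquad h=\lambda\ell,\qquad\eta=\ell^{-\gamma},
\]
and let $L$ be the least power of two with $L\ge h^2$. We often use that $n\eta\le\ell$.

We prove the theorems with $n^{\eps}$ replaced by $\lambda^C$, where $C$ does not depend on $\eps$.
This suffices because $\eps$ is arbitrary.
Values $\ell>n^{1/2-2\eps}$ follow from the largest permitted value, at the cost of a factor $O(\lambda^{2\gamma})$.

We write $A\preceq A'$, or $A=O(A')$, if $|A|\le n^{o(1)}A'$ uniformly in all parameters other than $\eps$.
Thus constants depending on $\eps$ and powers of $\log n$ are absorbed, while powers of $\lambda$ are not.
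An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $O(n^{-k})$ for every $k$.
We allow the observables to depend on $n$, provided that $D\preceq1$ and $\|v_i\|_{\Lip}\preceq1$.
On $\R^D$ we use the maximum norm.

The FCB gives $\E[X_i\otimes X_j]=O((1+|i-j|)^{-\gamma})$.
Hence the sum of the $X_i$ over any set of $m$ indices has variance $O(m)$.
Dyadic intervals are subsets of $[0,n)$, and $I^-,I^+$ are the left and right halves of $I$.

\begin{lem}\label{lem:FN}
Let $J$ be dyadic, let $m\le|J|$ be a power of two, and let $|J|^{1/2}\le u\le n^2$.
For each dyadic $I\subseteq J$ of length $m$, let $U_I$ be a centered function of $(X_j)_{j\in I}$ with Lipschitz constant $O(1)$ in each variable.
Suppose that $|U_I|\preceq\min\{m,u\}$ and $\E U_I^2\preceq m$. Then
\[
\P\Big(\Big|\sum_IU_I\Big|>\tfrac12\lambda u\Big)\preceq|J|u^{-p}.
\]
\end{lem}

\begin{proof}
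For dyadic $J'\subseteq J$ of length at least $m$, put $U_{J'}=\sum_{I\subseteq J'}U_I$.
If $j\ge1$ intervals lie between $I$ and $I'$, the FCB gives $\E[U_IU_{I'}]\preceq(jm)^{-\gamma}m^2$.
Hence $\E U_{J'}^2\preceq|J'|$.

Fix $\eps'>0$ and a power of two $k$ comparable to $n^{\eps'}$.
Form a tree by splitting $J$ repeatedly into $k$ equal parts (fewer at the last step), stopping when the length is $m$ or at most $u$.
The tree has bounded depth, and $|U_{J'}|\preceq u$ at its leaves.
Put $u_j=C^j\lambda^{1/2}u$, with a constant $C$ to be chosen.

Consider a node of height $j\ge1$ and length $r$, so that $r>u$.
Truncate the variables of its children at $\pm u_{j-1}$.
We bound the probability that the sum of the truncated variables exceeds $u_j$ in modulus, treating even and odd children separately.
Take a $4/u_j$-Lipschitz test function that vanishes on $[-u_j/4,u_j/4]$ and equals $1$ outside $[-u_j/2,u_j/2]$.
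The FCB replaces the children by independent copies with error
\[
O\big(k(r/k)^{-\gamma}(1+r/u)\big)=O\big(k^{1+\gamma}ru^{-p}\big).
\]
The copies are bounded by $u_{j-1}$.
Their sum has mean $O(u^2/u_{j-1})$ and variance $O(u^2)=O(u_{j-1}^2/\lambda)$.
By Bennett's inequality, it exceeds $u_j/4$ in modulus with probability at most $n^{-2p}$ if $C$ is large.

Summing over the nodes, the exceptional events have total probability $O(k^{1+\gamma}|J|u^{-p})$.
Outside them, induction on the height shows that no truncation is active and that $|U_J|\le\frac12\lambda u$.
Since $\eps'$ is arbitrary, the lemma follows.
\end{proof}

Taking $m=1$ gives
\begin{equation}\label{eq:tail}
\P(|S_I|>\tfrac12\lambda u)\preceq|I|u^{-p}\qquad\text{for dyadic $I$ and }u\ge|I|^{1/2}.
\end{equation}

\begin{cor}\label{cor:small}
For each power of two $\delta\in[h,n]$ there is an event $\Omega_\delta$, with $\P(\Omega_\delta^c)\preceq n\delta^{-p}$ and $\P(\Omega_n)=1$, on which the following hold for all dyadic $J$.
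\begin{enumerate}
\item[(a)] $|S_J|\le\frac12\lambda\max\{|J|^{1/2},\delta\}$.
\item[(b)] Let $m\le\delta^2$, and let $q_I$ be a fixed entry of $S_I\otimes S_I$ or of $S_{I^-}\otimes S_{I^+}$. Then
\[
\Big|\sum_{I\subseteq J,\,|I|=m}(q_I-\E q_I)\Big|\preceq\lambda^3\delta(|J|^{1/2}+\delta).
\]
\end{enumerate}
\end{cor}

\begin{proof}
For $\delta=n$ both bounds are trivial.
In general, (a) follows from \eqref{eq:tail} and a union bound.

For (b), let $q_I'$ be $q_I$ with both factors truncated at $\pm\lambda\delta$. Then $q_I'=q_I$ when (a) holds.
Apply Lemma~\ref{lem:FN} to $U_I=(q'_I-\E q_I')/(\lambda\delta)$ with $u=\lambda(|J|^{1/2}+\delta)$, and take a union bound over $J$, $m$ and the entries.
It remains to compare the means.
By \eqref{eq:tail} and $p>2$, we have $\E|q_I-q_I'|\preceq\lambda^2m\delta^{1-\gamma}$.
The sum over $I$ is $O(\lambda^2\delta|J|^{1/2})$, because $\sqrt n\le\delta^\gamma$.
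\end{proof}

We next choose the matrices $\Sigma_i$.
Call the dyadic intervals of length $L$ \emph{blocks}.
A \emph{block function} is a map $z:[0,n)\to\R^D$ that is constant on blocks, and $\langle z,X\rangle=\sum_iz_i\cdot X_i$.

Let $\HH$ be the Euclidean space of families $\theta=(\theta_I)$, with $\theta_I\in\R^D$, indexed by the dyadic intervals with $|I|\ge L$.
Denote its norm by $|\theta|_2$ and put $\hat\theta=\sum_I\theta_I1_I$.
Each point lies in $O(1)$ dyadic intervals, and each interval has two endpoints. Therefore
\begin{equation}\label{eq:jumps}
\sup_i|\hat\theta_i|^2+\sum_{i\in\Z}|\hat\theta_i-\hat\theta_{i-1}|^2\preceq|\theta|_2^2 .
\end{equation}
Regard $\bS=(S_I)$ and $\bB=(B_I)$ as random elements of $\HH$, so that $\langle\theta,\bS\rangle=\langle\hat\theta,X\rangle$.
Let $\sC$ be the covariance of $\bB$, and put
\[
\cN(\theta)^2=\langle\theta,(\sC+h^2)\theta\rangle=\sum_i\hat\theta_i^\top\Sigma_i\hat\theta_i+h^2|\theta|_2^2 .
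\]

\begin{lem}\label{lem:mart}
There are positive semidefinite matrices $\Sigma_i$, constant on blocks, and a number $\varsigma\preceq\ell^{1-\gamma}$ with the following properties.
\begin{enumerate}
\item[(a)] $\sum_{i<k}\Sigma_i-\Cov S_{[0,k)}=O(h^2)$ for $k\le n$.
\item[(b)] $e^\top\Sigma_ie\le C\sup_j\|e\cdot v_j\|_{\Lip}^2+4\varsigma e^\top e$ for $e\in\R^D$, with $C$ independent of $n$.
\item[(c)] If the interval $J$ is a union of blocks, then
\[
\Var\langle\hat\theta1_J,X\rangle\preceq\sum_{i\in J}\hat\theta_i^\top\Sigma_i\hat\theta_i+h^2|\theta|_2^2 .
\]
\item[(d)] $\langle\theta,(\Cov\bS-\sC)\theta'\rangle\preceq h|\theta|_2\cN(\theta')+h|\theta'|_2\cN(\theta)$.
\item[(e)] If $(X_i)$ is stationary with asymptotic covariance $\Sigma$, then $\Sigma_i=\Sigma+O(\varsigma)$.
\end{enumerate}
\end{lem}

\begin{proof}
We apply Gordin's decomposition \cite{G69} to an auxiliary Gaussian sequence.
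Extend $C_{ij}=\E[X_i\otimes X_j]$ from $[0,n)^2$ to $\Z^2$, by stationarity in case (e) and by zero otherwise.
Let $\varsigma=\sup_i\sum_{|j-i|\ge\ell}\|C_{ij}\|_{\rm op}$, so that $n\varsigma\preceq\ell^2$.
Define $\tilde C_{ij}=C_{ij}1_{|i-j|<\ell}+\varsigma1_{i=j}\mathrm{Id}$.
By the Schur test,
\begin{equation}\label{eq:schur}
(C_{ij})\le(\tilde C_{ij})\le(C_{ij})+2\varsigma\,\mathrm{Id}
\end{equation}
as quadratic forms.

Let $(\tilde X_j)$ be centered Gaussian with covariance $\tilde C$, and let $\E_j$ be conditional expectation given $(\tilde X_i)_{i\le j}$. Put
\[
\mathsf m_j=(\E_j-\E_{j-1})\sum_{j\le i<j+\ell}\tilde X_i,\qquad
\chi_j=\E_{j-1}\sum_{j\le i<j+\ell}\tilde X_i .
\]
Since $\E_j\tilde X_i=0$ for $i\ge j+\ell$, we have $\tilde X_j=\mathsf m_j+\chi_j-\chi_{j+1}$ and $\E_{j-\ell}\chi_j=0$.
The $\mathsf m_j$ are independent, and $\E|\chi_j|^2\preceq\ell$.
The $\chi_j$ with $j\in L\Z$ are uncorrelated.
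For $i$ in a block $K$, define $\Sigma_i=L^{-1}\sum_{j\in K}\Cov\mathsf m_j$.

The sum $\sum_{s\le j<t}\mathsf m_j$ is an orthogonal projection of $\sum_{s\le i<t+\ell}\tilde X_i$.
Together with \eqref{eq:schur} and the FCB, this proves (b).
It also shows that $\sum_{j<k}\mathsf m_j$ and $\chi_k$ have covariance $O(\ell)$, since only the last $\ell$ terms contribute.
This gives (a).

For a block function $z$, summation by parts gives
\[
\langle z,\tilde X\rangle=\langle z,\mathsf m\rangle+\sum_{j\in L\Z}(z_j-z_{j-1})\cdot\chi_j .
\]
The first term has variance $\sum_iz_i^\top\Sigma_iz_i$.
For $z=\hat\theta1_J$, the second has variance $O(\ell|\theta|_2^2)$ by \eqref{eq:jumps}.
Now (c) and (d) follow from \eqref{eq:schur} and the Cauchy--Schwarz inequality.
In case (e), $\Cov\mathsf m_j$ is constant and equals the asymptotic covariance of $(\tilde X_j)$, so \eqref{eq:schur} applies again.
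\end{proof}

\section{A cumulant expansion}\label{sec:cum}

Call a function $\psi$ of $x=(x_j)_{0\le j<n}$ \emph{admissible} if
\[
\psi(x)=\Psi\Big(\Big(\sum_{j\in K\cap E}x_j\Big)_{K\text{ a block}}\Big)
\]
for some $E\subseteq[0,n)$, where for each fixed $k\ge0$ the partial derivatives of $\Psi$ of order $k$ are $O(h^{-k})$.
Call $U$ \emph{local on} an interval $J$, of length at most a constant times $\ell$, if $U$ is a function of $(X_j)_{j\in J}$ whose supremum and sum of Lipschitz constants are $O(1)$.
Fix $q_0=\lceil\gamma/\eps\rceil$, so that $\lambda^{-q_0}\le\eta$.

The Lipschitz constants of an admissible function can add up to $n/h$.
The next lemma shows that this factor can be removed from the FCB.

\begin{lem}\label{lem:dec}
Let $U$ be centered and local on $J$.
Let $\psi$ be admissible and independent of the $x_j$ with $\dist(j,J)<\ell$.
Then $\E[U\psi(X)]=O(\eta)$.
\end{lem}

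\begin{proof}
Say that $\psi$ has radius $r$ if it depends only on the $x_j$ with $\dist(j,J)\le r$. Initially $r\le n$.
If $r\le h$, the claim follows from the FCB at the two gaps around $J$.

Otherwise, put $g=\lceil\ell(r/h)^{1/\gamma}\rceil$.
Then $g^{-\gamma}r/h\le\eta$, and $\ell\le g\le\ell^2$ because $n\le\ell^{\gamma+1}$.
For $1\le q\le q_0$, let
\[
A_q=\{j:2qg\le\dist(j,J)<(2q+1)g\},
\]
and let $R_q$ be the operation of setting the variables in $A_q$ to zero. We have
\[
\psi=\sum_{q\le q_0}R_q\prod_{q'<q}(1-R_{q'})\psi+\prod_{q\le q_0}(1-R_q)\psi .
\]
The $q$th term of the sum is a combination of boundedly many admissible functions that do not depend on $A_q$.
By the FCB, the variables beyond $A_q$ can be replaced by independent copies with error $O(g^{-\gamma}(1+r/h))=O(\eta)$.
Averaging over the copies leaves admissible functions of radius $2q_0g$.

For the last term, let $\zeta_q=\sum_K|\sum_{j\in A_q\cap K\cap E}X_j|$.
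At most four blocks contribute, so $\E\zeta_q\preceq g^{1/2}\le\ell$.
Using the derivative bounds for those $q$ with $\zeta_q<h$, we get
\[
\Big|\prod_q(1-R_q)\psi(X)\Big|\preceq\prod_q\min\{1,\zeta_q/h\}.
\]
Bound each factor by the sum of the corresponding quantities for the two intervals of $A_q$, and expand the product.
The factors of each resulting term depend on intervals of length at most $g$ separated by gaps of length $g$.
By the FCB, the expectation is
\[
O\big(\lambda^{-q_0}+g^{-\gamma}(1+g/h)\big)=O(\eta).
\]

We have reduced the radius from $r$ to $2q_0g\preceq r/\lambda$, with error $O(\eta)$.
After a bounded number of such steps the radius is at most $h$.
\end{proof}

Let $\beta=(K,\alpha)$ run over pairs of a block and a coordinate of $\R^D$.
Let $e_\beta$ be the block function equal to the $\alpha$th unit vector on $K$ and to zero elsewhere, and put $S_\beta=\langle e_\beta,X\rangle$ and $S=(S_\beta)$.

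\begin{lem}\label{lem:exp}
There are symmetric $k$-linear forms $\kappa_k$ on block functions, for $k$ in a bounded range $2\le k\le k_0$, with the following properties.
\begin{enumerate}
\item[(a)] $\kappa_2(z,z')=\E[\langle z,X\rangle\langle z',X\rangle]$.
For $k\ge3$, $\kappa_k(e_{\beta_1},\dots,e_{\beta_k})$ vanishes unless all the $\beta_r$ belong to three consecutive blocks.
\item[(b)] For every admissible function $\Psi$ of the block sums and every $\beta$,
\[
\E[S_\beta\Psi(S)]=\sum_{k}\frac1{(k-1)!}\sum_{\beta_2,\dots,\beta_k}\kappa_k(e_\beta,e_{\beta_2},\dots,e_{\beta_k})\,\E\,\partial_{\beta_2}\cdots\partial_{\beta_k}\Psi(S)+O(L\eta).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $0\le q\le q_0$, and let $U$ be local on $J$.
We claim that there is a differential operator $\mathcal L$ such that, for all admissible $\psi$,
\begin{equation}\label{eq:ind}
\E[U\psi(X)]=\E U\,\E\psi(X)+\E\mathcal L\psi(X)+O(\eta+\lambda^{-q}).
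\end{equation}
Here $\mathcal L$ has constant coefficients, bounded order and no term of order zero, and involves only variables within distance $q\ell$ of $J$.

For $q=0$ take $\mathcal L=0$.
For $q\ge1$, let $\bar U=U-\E U$ and $J'=\{j:\dist(j,J)<\ell\}$.
Lemma~\ref{lem:dec} gives $\E[\bar U\psi(X-X1_{J'})]=O(\eta)$.
Taylor expansion at $X$ then yields
\[
\E[\bar U\psi(X)]=-\sum_{1\le k<q_0}\frac{(-1)^k}{k!}\sum_{j_1,\dots,j_k\in J'}\E\big[\bar UX_{j_1}\cdots X_{j_k}\,\partial_{j_1}\cdots\partial_{j_k}\psi(X)\big]+O(\eta),
\]
where coordinate indices are suppressed.
The variable $\bar UX_{j_1}\cdots X_{j_k}$ is local on $J'$, and $h^k\partial_{j_1}\cdots\partial_{j_k}\psi$ is admissible.
Apply the case $q-1$ to each of the $O(\ell^k)$ terms.
The total error is $O(\lambda^{-k}(\eta+\lambda^{1-q}))$, which proves \eqref{eq:ind}.
The first-order part of $\mathcal L$ is $\sum_{j\in J'}\E[\bar UX_j]\partial_j$.

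Now take $q=q_0$, let $U$ be the $\alpha$th coordinate of $X_i$, and sum over $i\in K$.
We obtain polynomials $c_\beta$, of bounded degree and in the variables of $K$ and its two neighbors, such that
\begin{equation}\label{eq:c}
\E[S_\beta\Psi(S)]=\E[c_\beta(\nabla)\Psi(S)]+O(L\eta).
\end{equation}

It remains to symmetrize. Put $P(z)=\sum_\beta z_\beta\int_0^1c_\beta(sz)\,\rmd s$.
Both $c_\beta$ and $\partial_\beta P$ depend only on the five blocks around $K$.
Consider $z$ supported on these blocks with $|z|\le1/h'$, where $h\le h'\preceq h$ is chosen so that $\Var\langle z,X\rangle\le1$.
Then $\varphi(z)=\E e^{{\rm i}\langle z,X\rangle}$ satisfies $|\varphi|\ge\frac12$, and \eqref{eq:c} gives
\[
\partial_{\beta'}\log\varphi(z)={\rm i}c_{\beta'}({\rm i}z)+O(L\eta)\qquad\text{for all }\beta'.
\]
Integrating along rays, $\log\varphi(z)=P({\rm i}z)+O(L\eta/h)$.
Integrating in the direction $e_\beta$, for $|z|,|s|\le1/(2h')$ we get
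\[
P({\rm i}z+{\rm i}se_\beta)-P({\rm i}z)-{\rm i}\int_0^sc_\beta({\rm i}z+{\rm i}s'e_\beta)\,\rmd s'=O(L\eta/h).
\]
The left side is a polynomial of bounded degree in $(s,z)$, so its coefficients are controlled by its supremum on this box.
Taking the terms linear in $s$, the coefficients of degree $k$ of $\partial_\beta P-c_\beta$ are $O(L\eta h^k)$.
Hence $c_\beta$ may be replaced by $\partial_\beta P$ in \eqref{eq:c}.

Define $\kappa_k$ by $P(z)=\sum_k\kappa_k(z,\dots,z)/k!$.
Then $\kappa_2$ is the covariance restricted to lags less than $\ell$.
Replacing it by the full covariance costs $O(L\ell^{1-\gamma}/h)=O(L\eta)$.
\end{proof}

For elements of $\HH$ we write $\kappa_k(\theta_1,\dots,\theta_k)=\kappa_k(\hat\theta_1,\dots,\hat\theta_k)$.
The following Bessel inequality takes the place of a nondegeneracy assumption.
It says that the cumulants are small in directions where the variance is small.

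\begin{lem}\label{lem:bessel}
Let $k\ge3$ and $w\ge h$.
Let $\mathcal F$ be a family of tuples $(u_2,\dots,u_k)$ in $\HH$ with $|u_r|_2\le1$ and $\cN(u_r)\preceq w$.
Suppose that each tuple is assigned to a dyadic interval that contains the support of one of the $\hat u_r$, and that $O(1)$ tuples are assigned to each interval.
Then, for all $\theta\in\HH$,
\[
\sum_{\mathcal F}\kappa_k(\theta,u_2,\dots,u_k)^2\preceq h^{2k-4}w^2\cN(\theta)^2 .
\]
\end{lem}

\begin{proof}
After splitting $\mathcal F$ into $O(1)$ subfamilies, we may assume that the assigned intervals $I$ are distinct, have equal length, and contain the support of $\hat u_2$.

Each block contributes $O(h^2)$ to $\sum_r\sum_i\hat u_{r,i}^\top\Sigma_i\hat u_{r,i}$, and the whole sum is $O(w^2)$.
So we can cut $I$ into $O(w^2/h^2)$ intervals $\Lambda$, each a union of blocks that contributes $O(h^2)$.
Let $\Lambda^*$ be $\Lambda$ with two blocks added on each side. By Lemma~\ref{lem:exp}(a),
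\[
\kappa_k(\theta,u_2,\dots,u_k)=\sum_{\Lambda\subseteq I}\kappa_\Lambda,\qquad
\kappa_\Lambda=\kappa_k(\hat\theta,\hat u_21_\Lambda,\hat u_31_{\Lambda^*},\dots,\hat u_k1_{\Lambda^*}).
\]
By the Cauchy--Schwarz inequality, it suffices to prove that
\begin{equation}\label{eq:pieces}
\sum_\Lambda\kappa_\Lambda^2\preceq h^{2k-2}\cN(\theta)^2,
\end{equation}
where the sum runs over the pieces of all the intervals $I$.

For $s_2,\dots,s_k\in[-1,1]$, let $z=(s_2\hat u_21_\Lambda+\sum_{r\ge3}s_r\hat u_r1_{\Lambda^*})/h'$.
By Lemma~\ref{lem:mart}(c), we can choose $h\le h'\preceq h$ so that $\Var\langle z,X\rangle\le1$. Then $|\varphi(z)|\ge\frac12$. We claim that
\begin{equation}\label{eq:cf}
\frac{\E[\langle\hat\theta,X\rangle e^{{\rm i}\langle z,X\rangle}]}{\varphi(z)}
=\sum_{j=2}^{k_0}\frac{{\rm i}^{j-1}}{(j-1)!}\kappa_j(\hat\theta,z,\dots,z)+O(|\Lambda|\eta|\theta|_2).
\end{equation}
For the part of $\hat\theta$ within distance $3|\Lambda|$ of $\Lambda^*$, this is Lemma~\ref{lem:exp}(b).
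The rest of $\hat\theta$ does not contribute to the terms with $j\ge3$.
By the FCB, its contribution to the left side and to the term $j=2$ is at most
\[
O\Big(|\theta|_2\sum_{r\ge|\Lambda|}r^{-\gamma}|\Lambda|/h\Big)=O(|\Lambda|\eta|\theta|_2).
\]
This proves \eqref{eq:cf}.

The sum in \eqref{eq:cf} is a polynomial in $s$ of bounded degree.
Its coefficient of $s_2\cdots s_k$ equals $({\rm i}/h')^{k-1}\kappa_\Lambda$, and this coefficient is a fixed linear combination of finitely many values of the polynomial. Therefore
\[
(h')^{1-k}\kappa_\Lambda=\E[\langle\hat\theta,X\rangle\psi_\Lambda]+O(|\Lambda|\eta|\theta|_2),
\]
where $\psi_\Lambda$ is a bounded real function of $(X_j)_{j\in\Lambda^*}$ with Lipschitz constant $O(1/h)$ in each variable.

The intervals $\Lambda$ are disjoint.
If $j\ge5$ of them lie between $\Lambda$ and $\Lambda'$, the FCB gives
\[
\Cov(\psi_\Lambda,\psi_{\Lambda'})\preceq(jL)^{-\gamma}n/h\le j^{-\gamma}.
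\]
Hence $\Var\sum c_\Lambda\psi_\Lambda\preceq\sum c_\Lambda^2$ for all real $c_\Lambda$. By duality and Lemma~\ref{lem:mart}(c),
\[
\sum_\Lambda\E[\langle\hat\theta,X\rangle\psi_\Lambda]^2\preceq\Var\langle\hat\theta,X\rangle\preceq\cN(\theta)^2 .
\]
The error terms add up to $O(n\eta|\theta|_2)=O(\cN(\theta))$. This proves \eqref{eq:pieces}.
\end{proof}

\section{Coupling of sums and iterated sums}\label{sec:coupling}

For dyadic $J$, put $\omega(J)=\sum_{I\subseteq J}|S_I|^2$, the sum being over all dyadic subintervals.
Since $\SS_J=\sum_{I\subseteq J}S_{I^-}\otimes S_{I^+}$, we have $|\SS_J|\le\omega(J)$.

\begin{prop}\label{prop:coupling}
There are a coupling of $(X_i)$ with $B$ and a random power of two $\delta\ge h$ such that $\E(\delta-\lambda^3h)_+\preceq\lambda n\eta$, and such that w.o.p.
\begin{gather}
|S_J-B_J|\le\lambda^4\delta,\qquad\omega(J)\le\lambda^4(|J|+\delta^2)\qquad\text{for all dyadic }J,\label{eq:c1}\\
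\sum_{|J|=m}|\SS_J-\cE_J-\BB_J|^2\le\lambda^8\delta^2n\qquad\text{for all powers of two }m\ge\delta^2.\label{eq:c2}
\end{gather}
\end{prop}

We prove this in five steps.
We use standard facts about Wick products ${:}\,\cdot\,{:}$ from \cite{J97}.
In particular, a Wick polynomial of bounded degree has $L^2$-norm at most a constant times the Hilbert--Schmidt norm of its kernel.
Also, all moments of a Hilbert space valued Gaussian polynomial of bounded degree are comparable.

\medskip
{\bf Step 1. Interpolation.}
Let $Z$ be a standard Gaussian vector in $\HH$, independent of $X$. For $0\le t\le1$, put
\[
\Gamma_t=(1-t)\sC+h^2,\qquad Y_t=\sqrt t\,\bS+\Gamma_t^{1/2}Z,\qquad\phi_t=(1-t+1/n)^{-1}.
\]
Thus $Y_1$ and $Y_0$ have the laws of $\bS$ and $\bB$ with independent noise of size $h$ added to each coordinate.

Let $F:\HH\to\R$ be smooth, with bounded derivatives of positive order and with first partial derivatives $O(\lambda)$. Then
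\[
\frac{\rmd}{\rmd t}\E F(Y_t)=\frac1{2\sqrt t}\E\langle\bS,\nabla F(Y_t)\rangle-\frac12\E\tr(\sC\nabla^2F(Y_t)).
\]
In the first term, $S_\beta$ is multiplied by a sum of $O(1)$ partial derivatives of $F$.
After averaging over $Z$, this sum is $\lambda$ times an admissible function, because $\Gamma_t\ge h^2$.
From now on, redefine $\kappa_2$ on $\HH$ to be the form $\Cov\bS-\sC$.
Lemma~\ref{lem:exp} gives
\begin{equation}\label{eq:der}
\frac{\rmd}{\rmd t}\E F(Y_t)=\sum_{k=2}^{k_0}\frac{t^{k/2-1}}{2(k-1)!}\,\E\,\kappa_k(\nabla,\dots,\nabla)F(Y_t)+O(\lambda n\eta t^{-1/2}).
\end{equation}

For $s\ge0$, let $w_s=2^sh$, and let $P_s$ be the spectral projection of $\sC+h^2$ on $[w_s^2,4w_s^2)$.
Since $\|\sC\|_{\rm op}\preceq n$, only $O(1)$ of these projections are nonzero.
Insert $\sum_sP_s$ in each argument of $\kappa_k$, and use symmetry to order the indices as $s_1\le\dots\le s_k$.
Gaussian integration by parts in the last $k-1$ arguments turns \eqref{eq:der} into
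\begin{equation}\label{eq:vel}
\frac{\rmd}{\rmd t}\E F(Y_t)=\E\langle\nabla F(Y_t),V_t\rangle+O(\lambda n\eta t^{-1/2}).
\end{equation}
Here the velocity $V_t$ is a linear combination, with bounded coefficients, of $O(1)$ random vectors $V$ defined by
\begin{equation}\label{eq:V}
\langle\theta,V\rangle={:}\kappa_k\big(P_{s_1}\theta,P_{s_2}\Gamma_t^{-1/2}Z,\dots,P_{s_k}\Gamma_t^{-1/2}Z\big){:}\,.
\end{equation}

\medskip
{\bf Step 2. The velocity in a fixed direction.}

\begin{lem}\label{lem:lin}
For each vector \eqref{eq:V}, the kernel of $\langle\theta,V\rangle$ has Hilbert--Schmidt norm $O(\phi_th|\theta|_2)$.
\end{lem}

\begin{proof}
On the range of $P_s$ we have $\Gamma_t\ge g_s:=\max\{h^2,(1-t)w_s^2\}$, and $w_s^2/g_s\preceq\phi_t$.
For $k=2$, the claim follows from Lemma~\ref{lem:mart}(d) and $s_1\le s_2$.

Let $k\ge3$.
Order the standard basis of $\HH$ by increasing length of the interval.
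Orthonormalize it for the inner product $w^{-2}\langle\cdot,(\sC+w^2)\cdot\rangle$, and call the resulting basis $\mathcal U_w$.
Since $B$ has independent increments, coordinates of disjoint intervals are orthogonal.
So each of the $D$ vectors produced at $I$ involves only subintervals of $I$.
Every $u\in\mathcal U_w$ satisfies $|u|_2\le1$ and $\langle u,\sC u\rangle\le w^2$, and
\[
\sum_{u\in\mathcal U_w}u\otimes u=w^2(\sC+w^2)^{-1}.
\]
As $\sC+w_s^2\le5w_s^2$ on the range of $P_s$, it follows that
\[
P_s\Gamma_t^{-1}P_s\le5g_s^{-1}\sum_{u\in\mathcal U_{w_s}}u\otimes u .
\]
If one argument of a multilinear form is composed with an operator $O$, then the Hilbert--Schmidt norm is monotone in $OO^\top$.
Hence the squared norm of the kernel is at most a constant times
\[
\prod_{r\ge2}g_{s_r}^{-1}\sum_{u_r\in\mathcal U_{w_{s_r}},\ 2\le r\le k}\kappa_k(P_{s_1}\theta,u_2,\dots,u_k)^2 .
\]
Assign each tuple to the shortest of its intervals.
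A term vanishes unless all its other intervals lie within distance $2L$ of that one.
So $O(1)$ nonzero terms are assigned to each interval.
Lemma~\ref{lem:bessel} with $w=w_{s_k}$ bounds the sum by $O(h^{2k-4}w_{s_k}^2w_{s_1}^2|\theta|_2^2)$.
Finally, use $w_{s_1}\le w_{s_2}$, the bound $w_{s_r}^2/g_{s_r}\preceq\phi_t$ for $r=2,k$, and $g_{s_r}\ge h^2$ for the other $k-3$ indices.
\end{proof}

\medskip
{\bf Step 3. The velocity of quadratic functionals.}
Fix coordinates $\alpha,\alpha'$ and powers of two $2L\le m\le m'\le n$.
For dyadic $J$ with $|J|=m'$ and $y\in\HH$, put
\[
Q_J(y)=\sum_{I\subseteq J,\,|I|=m}y_{I^-}^\alpha y_{I^+}^{\alpha'} .
\]
Then $\nabla Q_J(y)=\sQ_Jy$.
The symmetric matrix $\sQ_J$ exchanges the coordinates $(I^-,\alpha)$ and $(I^+,\alpha')$ for each $I$ in the sum, and annihilates all other coordinates.

\begin{lem}\label{lem:quad}
$\displaystyle\sum_{|J|=m'}\big\|\langle\sQ_J\Gamma_t^{1/2}Z,V_t\rangle-\E Q_J(\bS)\big\|_2^2\preceq\phi_t^2h^2n$.
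\end{lem}

\begin{proof}
Consider one vector $V$ from \eqref{eq:V}.
By the product formula, $\langle\sQ_J\Gamma_t^{1/2}Z,V\rangle$ is a Wick polynomial of degree $k$ plus $k-1$ contractions of degree $k-2$.
By Lemma~\ref{lem:lin}, the part of degree $k$ has squared norm
\[
O\big(\phi_t^2h^2\tr(\sQ_J\Gamma_t\sQ_J)\big)=O(\phi_t^2h^2|J|),
\]
because the relevant diagonal entries of $\Gamma_t$ are $O(m)$.

For $k=2$ the contractions are constants.
Integration by parts shows that their total contribution is $\frac12\tr((\Cov\bS-\sC)\sQ_J)$.
This equals $\E Q_J(\bS)$, since $\E Q_J(\bB)=0$.

Let $k\ge3$, and consider the contraction with the $r$th argument.
Define $f_\beta\in\HH$ by $\hat\theta=\sum_\beta\langle f_\beta,\theta\rangle e_\beta$; then $|f_\beta|_2\preceq1$.
The kernel of the contraction is obtained from the $(k-2)$-linear form
\[
\mathsf T_J=\sum_{\beta,\beta'}U_J(\beta,\beta')\,\kappa_k(e_\beta,e_{\beta'},\cdot,\dots,\cdot),\qquad
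U_J(\beta,\beta')=\langle\sQ_JP_{s_1}f_\beta,P_{s_r}f_{\beta'}\rangle,
\]
by composing each argument with some $P_s\Gamma_t^{-1/2}$.
The matrices $\sQ_J$ act on disjoint sets of coordinates, so
\begin{equation}\label{eq:U}
\sum_J|U_J(\beta,\beta')|\le|f_\beta|_2|f_{\beta'}|_2\preceq1 .
\end{equation}

Use $\Gamma_t^{-1}\preceq\phi_t(\sC+h^2)^{-1}$ in one argument and $\Gamma_t^{-1}\le h^{-2}$ in the others.
The squared norm of the kernel is then at most $n^{o(1)}$ times
\begin{equation}\label{eq:HS}
\phi_th^{-2(k-3)}\sum_{u_4,\dots,u_k}\ \sup_{\cN(\theta)\le1}\mathsf T_J(\theta,u_4,\dots,u_k)^2,
\end{equation}
where the $u_j$ run over the standard basis of $\HH$.

Only pairs $\beta,\beta'$ within two blocks of each other and of the intervals of all the $u_j$ contribute to $\mathsf T_J(\theta,u_4,\dots,u_k)$.
For such a pair, each $\hat u_j$ may be replaced by a sum of at most five functions $e_{\beta_j}$.
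The $e_\beta$ correspond to basis vectors of $\HH$ with $\cN\preceq h$, so Lemma~\ref{lem:bessel} with $w=h$ gives
\[
\sum_{\beta,\beta'}\kappa_k(e_\beta,e_{\beta'},\hat\theta,\hat u_4,\dots,\hat u_k)^2\preceq h^{2k-2}\cN(\theta)^2 .
\]
Apply the Cauchy--Schwarz inequality in $(\beta,\beta')$, and note that each pair is relevant to $O(1)$ tuples $(u_4,\dots,u_k)$.
We find that \eqref{eq:HS} is $O(\phi_th^4\sum U_J(\beta,\beta')^2)$, where the sum is over the $O(n/L)$ pairs within two blocks of each other.
By \eqref{eq:U}, the sum over $J$ is $O(\phi_th^4n/L)=O(\phi_th^2n)$.
\end{proof}

\medskip
{\bf Step 4. Duality.}
Let $\operatorname{cl}_m$ be a smooth $1$-Lipschitz function that equals the identity on $[-\lambda\sqrt m,\lambda\sqrt m]$ and is constant outside twice this interval.
Let $\tilde Q_J$ be $Q_J$ with $\operatorname{cl}_m$ applied to each factor. Define
\[
\Theta_t(y)=\Big(y,\ \big(n^{-1/2}(\tilde Q_J(y)-t\,\E Q_J(\bS))\big)_{\alpha,\alpha',m,m',J}\Big).
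\]
On the target space, let $\|\cdot\|$ be the maximum of the supremum norm of the first component and, for each $(\alpha,\alpha',m,m')$, the Euclidean norm in $J$.
The partial derivatives of $\Theta_t$ in $y$ have norm $O(\lambda)$.

Call a dyadic interval $I$ with $|I|\ge2L$ \emph{bad} if $|S_{I^-}|$ or $|S_{I^+}|$ exceeds $\frac12\lambda|I|^{1/2}$.
By \eqref{eq:tail}, the number $N$ of bad intervals satisfies $\E N\preceq nh^{-p}$.
Let $\bS^\circ$ be $\bS$ with the coordinates of the halves of bad intervals set to zero.
Then $|\sQ_J\bS^\circ|_2^2\le\lambda^2|J|$.

Put $\dot\Theta_t=D\Theta_t(Y_t)V_t+\partial_t\Theta_t$.
W.o.p., all coordinates of $V_t$ are at most $\lambda^{1/2}\phi_th$, by Lemma~\ref{lem:lin}.
Also w.o.p., $|(\Gamma_t^{1/2}Z)_I|\le\frac12\lambda|I|^{1/2}$ for all $I$.
On this event the cutoff is inactive in the terms of all intervals that are not bad.
So, up to an error of norm $O(\lambda^{3/2}\phi_thN)$, the second component of $\dot\Theta_t$ is
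\[
n^{-1/2}\big(\sqrt t\,\langle\sQ_J\bS^\circ,V_t\rangle+\langle\sQ_J\Gamma_t^{1/2}Z,V_t\rangle-\E Q_J(\bS)\big).
\]
Given $X$, this is a Gaussian polynomial.
By Lemmas~\ref{lem:lin} and~\ref{lem:quad}, its Euclidean norm in $J$ is $O(\lambda\phi_th)$ in $L^2$, and hence at most $\lambda^{3/2}\phi_th$ w.o.p.
Exceptional events are harmless, since all the variables have polynomially bounded second moments. We conclude that
\begin{equation}\label{eq:speed}
\E\big(\|\dot\Theta_t\|-\lambda^2\phi_th\big)_+\preceq\lambda^{3/2}\phi_tnh^{-\gamma}\le\lambda\phi_tn\eta .
\end{equation}

Put $s(t)=\lambda^2h\int_0^t\phi$.
We claim that $Y_1$ and $Y_0$ can be coupled so that $\rho=\|\Theta_1(Y_1)-\Theta_0(Y_0)\|$ satisfies
\begin{equation}\label{eq:rho}
\E(\rho-s(1))_+\preceq\lambda n\eta .
\end{equation}
For a $1$-Lipschitz function $g$, let $g_s(\vartheta)=\inf_{\|u\|\le s}g(\vartheta+u)$.
The cost in \eqref{eq:rho} is $1$-Lipschitz in each variable and vanishes at distances up to $s(1)$.
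By Kantorovich duality \cite[Theorem~5.10]{V09}, it therefore suffices to bound
\[
\E g_{s(1)}(\Theta_1(Y_1))-\E g_0(\Theta_0(Y_0))
\]
from above, uniformly in $g$.

We have $g_{s+\|u\|}(\vartheta+u)\le g_s(\vartheta)$, and this property survives mollification in $(s,\vartheta)$.
So we may assume that $g_s$ is smooth, with $\|\nabla g_s\|_*\le1$ and $\partial_sg_s\le-\|\nabla g_s\|_*$ in the dual norm.
Applying \eqref{eq:vel} to $F=g_{s(t)}\circ\Theta_t$ and adding the derivative of $F$ in $t$, we obtain
\[
\frac{\rmd}{\rmd t}\E g_{s(t)}(\Theta_t(Y_t))\le\E\big(\|\dot\Theta_t\|-s'(t)\big)_++O(\lambda n\eta t^{-1/2}).
\]
Integrating and using \eqref{eq:speed} proves \eqref{eq:rho}.

\medskip
{\bf Step 5. Removal of the noise and the small scales.}
By the gluing lemma, we may realize $Y_1=\bS+h\zeta$ and $Y_0=\bB+h\zeta'$ in \eqref{eq:rho}.
Here $\zeta$ and $\zeta'$ are standard Gaussian, $\zeta$ is independent of $X$, and $\zeta'$ is independent of $B$.

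Let $\delta_0\ge h$ be the least power of two for which $\Omega_{\delta_0}$ occurs, and let $\delta$ be the least power of two that is at least $\max\{\delta_0,\rho\}$.
By Corollary~\ref{cor:small}, $\E(\delta_0-2h)_+\preceq nh^{-\gamma}$.
With \eqref{eq:rho}, this gives the required bound on $\delta$.

For $|J|\ge L$, we have $|S_J-B_J|\le\rho+\lambda h$ w.o.p.
For $|J|<L$, both $|S_J|$ and $|B_J|$ are $O(\lambda\delta)$ w.o.p.
To bound $\omega(J)$, use Corollary~\ref{cor:small}(b) for lengths up to $\delta_0^2$ and Corollary~\ref{cor:small}(a) for larger lengths.
This proves \eqref{eq:c1}.

For \eqref{eq:c2}, split $\SS_J-\E\SS_J$ according to the length $m$ of $I$ in $\sum_IS_{I^-}\otimes S_{I^+}$.
By Corollary~\ref{cor:small}(b), the lengths $m\le\delta_0^2$ contribute $O(\lambda^3\delta|J|^{1/2})$.
The corresponding part of $\BB_J$ is $\sum_{I\subseteq J,\,|I|=\delta_0^2}\BB_I$.
For each possible value of $\delta_0$, this is at most $\lambda\delta_0|J|^{1/2}$ w.o.p.

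Now let $m>\delta_0^2$.
No interval of length $m$ is bad, so w.o.p.\ $\tilde Q_J=Q_J$ at both $Y_1$ and $Y_0$. Moreover,
\[
Q_J(Y_1)-Q_J(\bS)=h\langle\sQ_J\bS^\circ,\zeta\rangle+h^2Q_J(\zeta).
\]
Conditioning on $X$ shows that the right side is at most $\lambda^2h|J|^{1/2}$ w.o.p.
The same bound holds for $Q_J(Y_0)-Q_J(\bB)$.
By the definition of $\rho$,
\[
\sum_{|J|=m'}\big|Q_J(\bS)-\E Q_J(\bS)-Q_J(\bB)\big|^2\le(\rho+2\lambda^2h)^2n .
\]
Finally, $|\E\SS_J-\cE_J|\preceq\ell+|J|\ell^{1-\gamma}\le2\ell|J|^{1/2}$.
Summing over $m$ gives \eqref{eq:c2} and completes the proof of Proposition~\ref{prop:coupling}. \qed

\begin{proof}[Proof of Theorem~\ref{thm:iter}]
The covariance estimate is Lemma~\ref{lem:mart}(a).
Write $[0,k)$ as a union of $O(1)$ consecutive dyadic intervals $J_r$. Then
\[
\SS_{[0,k)}=\sum_r\SS_{J_r}+\sum_{r<r'}S_{J_r}\otimes S_{J_{r'}},
\]
and the same identity holds for $\BB+\cE$.
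Use \eqref{eq:c2} when $|J_r|\ge\delta^2$.
Otherwise, $\SS_{J_r}$, $\cE_{J_r}$ and $\BB_{J_r}$ are all $O(\lambda^4\delta^2)$ w.o.p.
With \eqref{eq:c1} and the bound $|B_J|\le\lambda\sqrt n$, this shows that the least admissible value of $\Delta$ is at most $\lambda^6\delta$ w.o.p.
That value has a polynomially bounded second moment, so the exceptional event is negligible.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

{\bf Step 1. Reduction to noise of dimension $n^{o(1)}$.}
Let $\mathcal B$ be the ball of radius $\log n$ about $\xi$.
Multiply $a_i$ and $b_i$ by a cutoff that equals $1$ on $\mathcal B$, and extend them periodically with period $5\log n$ in each coordinate.
The bounds \eqref{eq:smooth} hold uniformly in $n$.
We work with the modified system until Step~4.

Expand $b_i$ and $a_i-\bar a_i$ in Fourier series in $x$.
By \eqref{eq:smooth}, we can truncate at a frequency $n^{o(1)}$ so that the remainders and their first six $x$-derivatives have Lipschitz norm at most $n^{-3}$ in $y$.
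Let $H^\circ(x)$ be the matrix whose columns are the retained trigonometric vector fields.
Let $v_i$ list the Fourier coefficients of $b_i$, followed by those of $a_i-\bar a_i$.
Then $X_i=v_i(y_i)$ is centered and $D\preceq1$.
With $H=(H^\circ,n^{-1/2}H^\circ)$, whose columns we denote by $H_\alpha$, we have
\begin{equation}\label{eq:rec}
x_{i+1}=x_i+n^{-1}\bar a_i(x_i)+n^{-1/2}H(x_i)X_i+O(n^{-3}).
\end{equation}
Each derivative of $H$ is $O(1)$.

Take the coupling of Proposition~\ref{prop:coupling}, glued to the slow motion.
Repeated coordinate indices are summed.
Let $\Xi'$ solve
\begin{equation}\label{eq:sde}
\rmd\Xi'=\big(\bar a_{[nt]}+\cE_{\{[nt]\}}^{\alpha\alpha'}DH_{\alpha'}H_\alpha\big)(\Xi')\,\rmd t+n^{-1/2}H(\Xi')\,\rmd B_{nt},\qquad\Xi'(0)=\xi .
\end{equation}
The drift and the matrix $H\Sigma_i^{1/2}$ have derivatives up to order five bounded independently of $n$.
For the drift this follows from the FCB.
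For the matrix, in Hilbert--Schmidt norm, it follows from Lemma~\ref{lem:mart}(b) applied to the rows of the derivatives of $H$.

Define $\sigma_i=(H^\circ,0)\Sigma_i^{1/2}$.
It has the required bounds for the same reason, and \eqref{eq:match} follows from Lemma~\ref{lem:mart}(a).

\medskip
{\bf Step 2. Local expansions.}
For $I=[s,t)$, put $\tau=|I|/n$ and
\[
\bx_I=S_I/\sqrt n,\quad\XX_I=\SS_I/n,\quad\bx'_I=B_I/\sqrt n,\quad\XX_I'=(\BB_I+\cE_I)/n .
\]
Define
\[
\Phi_I(x)=n^{-1}\sum_{i\in I}\bar a_i(x)+H(x)\bx_I+DH_{\alpha'}H_\alpha(x)\XX_I^{\alpha\alpha'},
\]
and define $\Phi_I'$ in the same way from $\bx',\XX'$.
Let $F_I$ be the flow of \eqref{eq:sde} from time $s/n$ to time $t/n$. Set
\[
R_I=x_t-x_s-\Phi_I(x_s),\qquad r_I(x)=F_I(x)-x-\Phi_I'(x).
\]

By the standard moment estimates for stochastic flows \cite[Chapter~4]{K90}, $DF_I(x)$ and $D^2F_I(x)$ are bounded in every $L^q$, uniformly in $n$, $I$ and $x$.
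The It\^o--Taylor formula and the Burkholder inequality then give $\|D^kr_I(x)\|_q\preceq\tau^{3/2}$ for $k\le2$.
By Sobolev embedding on the torus and a union bound, w.o.p.\ all intervals $I$ satisfy
\begin{equation}\label{eq:flow}
\Lip(F_I)\le\lambda,\quad\|r_I\|_{C^1}\le\lambda\tau^{3/2},\quad|\bx'_I|\le\lambda\tau^{1/2},\quad|\XX_I'|\le\lambda\tau .
\end{equation}
In the rest of this step and in Step~3 we argue deterministically, assuming \eqref{eq:c1}, \eqref{eq:c2} and \eqref{eq:flow}.

Let $I$ be dyadic with midpoint $u$.
Chen's relation $\XX_I=\XX_{I^-}+\XX_{I^+}+\bx_{I^-}\otimes\bx_{I^+}$ shows that $\Phi_{I^-}(x)+\Phi_{I^+}(\tilde x)-\Phi_I(x)$ equals
\begin{multline}\label{eq:chen}
\Pi_I(x,\tilde x)=n^{-1}\sum_{i\in I^+}\big(\bar a_i(\tilde x)-\bar a_i(x)\big)+\mathsf g_\alpha\bx_{I^+}^\alpha\\
+\big(DH_{\alpha'}H_\alpha(\tilde x)-DH_{\alpha'}H_\alpha(x)\big)\XX_{I^+}^{\alpha\alpha'},
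\end{multline}
where $\mathsf g_\alpha=H_\alpha(\tilde x)-H_\alpha(x)-DH_\alpha(x)H(x)\bx_{I^-}$.
Define $\Pi'_I$ and $\mathsf g'$ in the same way from $\bx',\XX'$.
With $x_u'=F_{I^-}(x_s)$, we have
\begin{equation}\label{eq:RR}
\begin{split}
R_I&=R_{I^-}+R_{I^+}+\Pi_I(x_s,x_u),\\
r_I(x_s)&=r_{I^-}(x_s)+r_{I^+}(x_u')+\Pi_I'(x_s,x_u').
\end{split}
\end{equation}

The function $\varpi(I)=(|I|+\omega(I))/n$ is superadditive.
It satisfies $|\bx_I|\le\varpi(I)^{1/2}$ and $|\XX_I|\le\varpi(I)$.
If $|R_{I^-}|\le\varpi(I)\le1$, then
\[
x_u-x_s=H(x_s)\bx_{I^-}+O(\varpi(I)),
\]
so \eqref{eq:chen} gives $\Pi_I(x_s,x_u)=O(\varpi(I)^{3/2})$.
For $|I|=1$, \eqref{eq:rec} gives $R_I=O(n^{-3})$.
By induction on the length, each of the $\log_2n$ scales contributes $O(\varpi(I)^{3/2})$ to $R_I$. Hence
\begin{equation}\label{eq:apriori}
R_I=O(\varpi(I)^{3/2})\qquad\text{whenever }\varpi(I)\le1/\lambda .
\end{equation}
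The bound \eqref{eq:apriori} also supplies the hypothesis $|R_{I^-}|\le\varpi(I)$ at each stage of the induction.

\medskip
{\bf Step 3. Comparison with the flow.}
Put $\bar\delta=\delta/\sqrt n$.
Let $\tau_0$ be a power of two comparable to $\lambda^{-C_1}$, where $C_1$ is a large absolute constant, and suppose that $\bar\delta^2\le\tau_0$.
In this step, $A\lesssim A'$ means $|A|\le\lambda^CA'$ for an absolute constant $C$ that does not depend on $C_1$.
We claim that
\begin{equation}\label{eq:local}
x_t-F_I(x_s)\lesssim\bar\delta\qquad\text{for all dyadic }I=[s,t)\text{ with }\tau\le\tau_0 .
\end{equation}
By \eqref{eq:c1}, $\varpi(I)\lesssim\tau+\bar\delta^2$, so \eqref{eq:apriori} applies to these intervals.
If $\tau\le\bar\delta^2$, then $x_t-x_s\lesssim\bar\delta$ and $F_I(x_s)-x_s\lesssim\bar\delta$, which gives \eqref{eq:local}.

For $\bar\delta^2\le\tau\le\tau_0$, put $\rho_I=|R_I-r_I(x_s)|$ and $d_I=|\XX_I-\XX_I'|$.
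By \eqref{eq:c1} and \eqref{eq:c2}, we have $\bx_I-\bx_I'\lesssim\bar\delta$, and $\sum d_I^2\lesssim\bar\delta^2$ over the intervals of each fixed length.
In particular,
\begin{equation}\label{eq:defect}
x_t-F_I(x_s)\lesssim\bar\delta+\rho_I .
\end{equation}

Let $2\bar\delta^2\le\tau\le\tau_0$, and put $e=|x_u-x_u'|$.
Then $e\lesssim\bar\delta+\rho_{I^-}$ by \eqref{eq:defect}.
The quantities $x_u-x_s$, $x_u'-x_s$, $\bx_{I^\pm}$ and $\bx'_{I^\pm}$ are all $\lesssim\tau^{1/2}$.
The quantities $\XX_{I^\pm}$, $\XX'_{I^\pm}$ and $\mathsf g'$ are all $\lesssim\tau$.
By Taylor's formula,
\[
\mathsf g_\alpha-\mathsf g_\alpha'-DH_\alpha(x_s)\big(x_u-x_u'-H(x_s)(\bx_{I^-}-\bx'_{I^-})\big)\lesssim\tau^{1/2}e,
\]
and the expression in the large parentheses is $\lesssim d_{I^-}+\rho_{I^-}$.
Subtracting term by term in \eqref{eq:chen}, we obtain
\[
\Pi_I(x_s,x_u)-\Pi_I'(x_s,x_u')\lesssim\tau\bar\delta+\tau^{1/2}(d_{I^-}+d_{I^+}+\rho_{I^-}).
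\]
Also, $r_{I^+}(x_u)-r_{I^+}(x_u')\lesssim\tau^{3/2}e$. Hence \eqref{eq:RR} gives
\[
\rho_I\le(1+\lambda^C\tau^{1/2})(\rho_{I^-}+\rho_{I^+})+\lambda^C\big(\tau\bar\delta+\tau^{1/2}(d_{I^-}+d_{I^+})\big).
\]

Let $\varrho(\tau)$ be the sum of $\rho_I$ over the $1/\tau$ dyadic intervals of length $n\tau$.
By the Cauchy--Schwarz inequality,
\[
\varrho(\tau)\le(1+\lambda^C\tau^{1/2})\varrho(\tau/2)+\lambda^{C'}\bar\delta .
\]
By \eqref{eq:flow} and \eqref{eq:apriori}, $\varrho(\bar\delta^2)\lesssim\bar\delta^{-2}\bar\delta^3=\bar\delta$.
If $C_1\ge2C$, the product of the factors $1+\lambda^C\tau^{1/2}$ over $\tau\le\tau_0$ is bounded.
There are at most $\log_2n$ scales, so $\varrho(\tau)\lesssim\bar\delta$ for all of them.
Now \eqref{eq:local} follows from \eqref{eq:defect}.

\medskip
{\bf Step 4. Conclusion.}
Each interval $[0,k)$ is a union of at most $\tau_0^{-1}+\log_2n$ dyadic intervals with $\tau\le\tau_0$.
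Telescoping \eqref{eq:local} over them, and using $\Lip(F_I)\le\lambda$, gives $|x_k-\Xi'(k/n)|\le\lambda^C\bar\delta$.
W.o.p., $\Xi'$ oscillates by at most $\lambda/\sqrt n$ on each time step.
If $\bar\delta^2>\tau_0$, we simply use $\mathsf d\le1$.
In both cases, for an absolute constant $C$,
\begin{equation}\label{eq:final}
\mathsf d(x^{(n)},\Xi')\le\lambda^C\bar\delta\qquad\text{w.o.p.}
\end{equation}

The coefficients of \eqref{eq:sde} are uniformly bounded, so w.o.p.\ $\Xi'$ stays within distance $\log n-1$ of $\xi$.
If the modified slow motion also stays at distance less than $1$ from $\Xi'$, then it remains in $\mathcal B$ and coincides with the original one.
Thus \eqref{eq:final} holds for the original system.

On $\mathcal B$, the coefficients of \eqref{eq:sde} differ from $\tilde a_i$ and $\sigma_i$ by $O(n^{-1/2})$.
Drive $\Xi'$ and $\Xi^{(n)}$ by the same Brownian motion.
The Burkholder and Gronwall inequalities show that, until $\Xi'$ leaves $\mathcal B$, their distance is $O(n^{-1/2})$ in every $L^q$.
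So \eqref{eq:final} holds with $\Xi^{(n)}$ in place of $\Xi'$, after increasing $C$.
By Proposition~\ref{prop:coupling},
\[
\E\big(\mathsf d(x^{(n)},\Xi^{(n)})-\lambda^{C+4}\ell/\sqrt n\big)_+\preceq\lambda^{C+1}\sqrt n\,\ell^{-\gamma}.
\]
This proves \eqref{eq:main}. \qed

\begin{proof}[Proof of Corollary~\ref{cor:aut}]
The matrix $A$ is positive semidefinite with bounded second derivatives, so $A^{1/2}$ is Lipschitz \cite[Theorem~5.2.3]{SV79}.
By Lemma~\ref{lem:mart}(e), $\sigma_i\sigma_i^\top=A+O(\ell^{1-\gamma})$ on $\mathcal B$.
The matrix square root is $\frac12$-H\"older, so
\[
(\sigma_i\sigma_i^\top)^{1/2}-A^{1/2}=O(\ell^{(1-\gamma)/2})=O(\ell/\sqrt n)\qquad\text{on }\mathcal B .
\]
Also, $\sup_x|\tilde a_j-\tilde a|=O((1+j)^{1-\gamma})$, and the average of this over $j<n$ is $O(\ell/\sqrt n)$.
Replacing $\sigma_i$ by $(\sigma_i\sigma_i^\top)^{1/2}$ does not change the law of $\Xi^{(n)}$.
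As in Step~4, we can therefore couple $\Xi^{(n)}$ and $\Xi$ within distance $\lambda\ell/\sqrt n$ w.o.p.
Gluing the two couplings completes the proof.
\end{proof}

\appendix
\section{Sharpness of the exponents}

The obstruction is a long laminar phase, as in \cite{CDKM20}.
Given $\gamma>1$, put $p=\gamma+1$.
Let $T$ be the LSV map with parameter $1/p$, and let $\mu$ be its absolutely continuous invariant probability measure.
By \cite{Y99,F22}, the FCB holds with rate $n^{-\gamma}$.
Take $d=1$, $a=0$ and $b(x,y)=v(y)=y-\int y\,\rmd\mu$, so that $v(0)\ne0$.

\begin{lem}
Let $\Xi^{(n)}$ be any diffusions with uniformly bounded coefficients.
There is $c>0$ such that, for all large $n$,
\[
\cW(x^{(n)},\Xi^{(n)})\ge cn^{-\frac{\gamma-1}{2(\gamma+1)}},\qquad
\pi(x^{(n)},\Xi^{(n)})\ge cn^{-\frac{\gamma-1}{2(\gamma+2)}}.
\]
\end{lem}

\begin{proof}
Let $n^{1/p}\le\ell\le n^{1/2}$ be an integer.
Let $A$ be the set of points of $[\frac12,1]$ whose return time to $[\frac12,1]$ exceeds $\ell$.
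The first return map $F$ is Gibbs--Markov with full branches, and $\mu(A)$ is comparable to $\ell^{-p}$ \cite{Y99}.

Let $i\ge1$, and let $A_{k,i}$ be the set of points of $A$ whose $k$th return occurs at time $i$.
These sets are unions of $k$-cylinders and are disjoint for different $k$.
Bounded distortion gives
\[
\mu(A\cap T^{-i}A)=\sum_k\mu(A_{k,i}\cap F^{-k}A)\le C\mu(A)^2 .
\]
By the second moment method, with probability at least $cn\ell^{-p}$ we have $y_i\in A$ for some $i<n/2$.

On this event, $y_{i+j}\le C(\ell+1-j)^{-p}$ for $1\le j\le\ell$.
So $\sum_{j=1}^\ell v(y_{i+j})$ differs from $\ell v(0)$ by a bounded amount.
Thus $x^{(n)}$ moves by at least $c\ell/\sqrt n$ in time $\ell/n$.
On the other hand, w.o.p.\ $\Xi^{(n)}$ oscillates by at most $(\ell/n)^{1/2}\log n$ on every time interval of that length.
After decreasing $c$, every coupling therefore satisfies
\[
\P\big(\mathsf d(x^{(n)},\Xi^{(n)})\ge c\ell/\sqrt n\big)\ge cn\ell^{-p}.
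\]
Take $\ell=\lceil n^{1/p}\rceil$ for the first bound.
For the second, take $\ell=\lceil n^{3/(2p+2)}\rceil$ and use Strassen's theorem.
\end{proof}

\end{document}
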